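\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\C{\mathbb C}
\newcommand\Schur{\mathcal S}
\newcommand\Htau{\mathbb H(\tau)}
\newcommand\tb{\partial(\D^d)}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\nt{\stackrel{\rm nt}{\to}}
\newcommand\df{\stackrel{\rm def}{=}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Carath\'eodory theorem for the polydisk via Cauchy's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

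\begin{abstract}
Agler, McCarthy and Young used Hilbert space models to prove that a Schur class function on the bidisk has an angular gradient at a $B$-point exactly when its gradient has a nontangential limit there, and that the two vectors then coincide. We prove their theorem in about a page, from Cauchy's estimate and the Schwarz-Pick lemma.

We also obtain their description of the directional derivatives at a $B$-point, by means of normal families. Both arguments apply to the whole Schur class of the polydisk, in any dimension.
\end{abstract}

\section{Introduction}\label{intro}

How much operator theory is needed to differentiate a bounded analytic function at a boundary point of the bidisk? On the unit disk $\D$ none is needed. Suppose that $\ph:\D\to\D$ is analytic and that $(1-|\ph(\la)|)/(1-|\la|)$ stays bounded along some sequence tending to a point $\tau$ of the unit circle $\T$. By the work of G.~Julia \cite{ju20} and C.~Carath\'eodory \cite{car29}, there are $\omega\in\T$ and $\eta\in\C$ such that, as $\la\to\tau$ nontangentially,
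\begin{enumerate}
\item[(C)] $\ph(\la)=\omega+\eta(\la-\tau)+o(|\la-\tau|)$;
\item[(D)] $\ph(\la)\to\omega$ and $\ph'(\la)\to\eta$.
\end{enumerate}

Parts of this theory were carried over to the polydisk by K.~W\l odarczyk \cite{wlo87}, F.~Jafari \cite{jaf93} and M.~Abate \cite{ab98}. In two variables the boundedness hypothesis implies neither (C) nor (D). The main theorem of J.~Agler, J.~E.~McCarthy and N.~J.~Young in \cite{amy12} is that these two conclusions remain equivalent to each other. Their other principal result is that the hypothesis always yields directional derivatives, which are governed by a function in the Pick class.

The proofs in \cite{amy12} represent $\ph$ by a Hilbert space model and a realization, translate (C) into a continuity property of the model, and then estimate derivatives of resolvents. Models exist for all Schur class functions only in dimensions one and two, and the paper closes by asking whether its results hold for the Schur class of the tridisk. The later treatments in \cite{aty12,amy20,aely} also rest on models. The most recent of them, by Agler, C.~Evans, Z.~Lykova and Young \cite{aely}, obtains directional derivatives in all dimensions for the smaller Schur-Agler class.

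We show here that the main theorem of \cite{amy12} follows from three observations about norms and distances. First, each point of a nontangential region is the center of a polydisk, of radius comparable to its distance from $\tau$, that lies in a wider nontangential region. Cauchy's estimate then leads from (C) to (D). Secondly, the standard nontangential regions are convex, so that integration leads back from (D) to (C). Thirdly, a variant of Julia's quotient is monotone along radii, and this shows that the boundary value is unimodular. The devices themselves are classical; our point is that they suffice. They make no reference to the dimension, and together with Montel's theorem they give the directional derivatives as well. The question about the tridisk thus has a positive answer for both principal results.

Section~\ref{results} gives the definitions and statements. The complete proof of the main theorem, Theorem~\ref{main}, is in Sections~\ref{julia} and~\ref{cara}. Section~\ref{directional}, which is not needed for that proof, treats directional derivatives. In Section~\ref{conclud} we identify the sources of the ideas and compare the arguments with earlier ones.

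\section{Principal results}\label{results}

Let $d\ge1$. For $\la,\eta\in\C^d$ we write $\|\la\|=\max_j|\la^j|$ and $\eta\cdot\la=\sum_j\eta^j\la^j$. The {\em Schur class} $\Schur_d$ consists of the analytic functions $\ph$ on $\D^d$ with $|\ph|\le1$, and $\nabla\ph$ is the vector of partial derivatives $\partial\ph/\partial\la^j$. Throughout, $\tau$ is a point of the topological boundary $\tb$. Thus $\|\tau\|=1$, but $\tau$ need not lie on the torus.

\subsection{Nontangential regions}

For $c\ge1$ put
\[
\Gamma_c=\{\la\in\D^d:\|\la-\tau\|\le c(1-\|\la\|)\}.
\]
This set contains the radius $\{r\tau:0\le r<1\}$. It is convex, because $\|\la-\tau\|+c\|\la\|$ is a convex function of $\la$. A limit relation holds {\em as $\la\nt\tau$} if, for each $c$, it holds as $\la\to\tau$ in $\Gamma_c$. This is the notion used in \cite{amy12}, where the nontangential sets are the subsets of the regions $\Gamma_c$ that have $\tau$ in their closure.

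\subsection{$B$-points, $C$-points and two theorems}

\begin{definition}\label{points}
Let $\ph\in\Schur_d$ and $\tau\in\tb$. We call $\tau$ a {\em $B$-point} for $\ph$ if
\begin{equation}\label{alpha}
\al\df\liminf_{\la\to\tau}\frac{1-|\ph(\la)|}{1-\|\la\|}<\infty,
\end{equation}
where the approach within $\D^d$ is unrestricted. We call $\tau$ a {\em $C$-point} for $\ph$ if there are $\omega\in\T$ and $\eta\in\C^d$ such that
\begin{equation}\label{expansion}
\ph(\la)=\omega+\eta\cdot(\la-\tau)+o(\|\la-\tau\|)\quad\mbox{as }\la\nt\tau.
\end{equation}
The vector $\eta$ is then the {\em angular gradient} $\nabla\ph(\tau)$.
\end{definition}

The wording in \cite{amy12} lets $\omega$ and $\eta$ depend on the nontangential set, but the resulting notion is the same. Indeed, $\Gamma_2$ contains $\tau-t\de$ whenever $0<t<1$ and $\|\de-\tau\|<\frac13$, so an expansion on $\Gamma_2$ already determines $\omega$ and $\eta$.

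For $d=2$ the following is the main theorem of \cite{amy12} (Theorem 2.15 there).

\begin{theorem}\label{main}
Let $\ph\in\Schur_d$ and $\tau\in\tb$.
\begin{enumerate}
\item[\rm(1)] If $\tau$ is a $C$-point for $\ph$, then $\nabla\ph(\la)\to\nabla\ph(\tau)$ as $\la\nt\tau$.
\item[\rm(2)] If $\tau$ is a $B$-point for $\ph$ and $\nabla\ph(\la)$ has a limit in $\C^d$ as $\la\nt\tau$, then $\tau$ is a $C$-point for $\ph$.
\end{enumerate}
\end{theorem}

We shall see that at any $B$-point the radial limit $\ph(\tau)=\lim_{r\to1-}\ph(r\tau)$ exists and lies in $\T$ (Lemma~\ref{radialderiv}), and that it is a nontangential limit (Corollary~\ref{linear}). Let
\[
\Htau=\{\de\in\C^d:\re(\overline{\tau^j}\de^j)>0\mbox{ whenever }|\tau^j|=1\}.
\]
The {\em Pick class} consists of the analytic maps from the upper half plane to its closure. For $d=2$ the next statement is \cite[Theorem 2.10]{amy12}.

\begin{theorem}\label{slope}
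Let $\tau\in\tb$ be a $B$-point for $\ph\in\Schur_d$. The limit
\[
D_{-\de}\ph(\tau)=\lim_{t\to0+}\frac{\ph(\tau-t\de)-\ph(\tau)}{t}
\]
exists locally uniformly for $\de\in\Htau$. It is analytic and homogeneous of degree $1$ in $\de$, and
\[
\re\big(\overline{\ph(\tau)}D_{-\de}\ph(\tau)\big)\le0,\qquad D_{-\tau}\ph(\tau)=-\al\ph(\tau).
\]
If $d=2$ and $\tau\in\T^2$, then
\begin{equation}\label{formh}
D_{-\de}\ph(\tau)=\ph(\tau)\,\overline{\tau^2}\de^2\,h\left(\frac{\overline{\tau^2}\de^2}{\overline{\tau^1}\de^1}\right),
\end{equation}
where $h$ is analytic on $\C\setminus(-\infty,0]$ and real on $(0,\infty)$, $h(1)=-\al$, and $h(z)$ and $-zh(z)$ belong to the Pick class.
\end{theorem}

\section{Julia's quotient on a radius}\label{julia}

Condition (\ref{alpha}) concerns a sequence that may approach $\tau$ tangentially. The following known lemma transfers the information to the radius. Only its last sentence is needed for Theorem~\ref{main}.

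\begin{lemma}\label{radial}
If $\tau$ is a $B$-point for $\ph\in\Schur_d$, then $(1-|\ph(r\tau)|)/(1-r)\to\al$ as $r\to1-$. In particular, $|\ph(r\tau)|\to1$.
\end{lemma}

\begin{proof}
This is clear for a unimodular constant, so by the maximum principle we may suppose that $|\ph|<1$. Let $\rho$ be the hyperbolic distance on $\D$, with $\rho(0,z)=\log\frac{1+|z|}{1-|z|}$, and consider the continuous function
\begin{equation}\label{defQ}
Q(\la)=\frac{1-|\ph(\la)|}{1-\|\la\|}\cdot\frac{1+\|\la\|}{1+|\ph(\la)|}
=e^{\rho(0,\|\la\|)-\rho(0,\ph(\la))}.
\end{equation}
If $\|\sigma\|=1$ and $0\le r<s<1$, the triangle inequality and the Schwarz-Pick lemma for $z\mapsto\ph(z\sigma)$ give
\[
\rho(0,\ph(s\sigma))-\rho(0,\ph(r\sigma))\le\rho(r,s)=\rho(0,s)-\rho(0,r).
\]
Thus $Q$ is nondecreasing along every radius.

Choose $\la_n\to\tau$ so that the quotient in (\ref{alpha}) tends to $\al$. Then $|\ph(\la_n)|\to1$, and so, for $0<r<1$,
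\[
Q(r\tau)=\lim_{n\to\infty}Q(r\la_n)\le\lim_{n\to\infty}Q(\la_n)=\al.
\]
Hence $1-|\ph(r\tau)|\le2\al(1-r)\to0$. The second factor in (\ref{defQ}) therefore tends to $1$ along the radius, and the first has upper limit at most $\al$. Its lower limit is at least $\al$ by (\ref{alpha}).
\end{proof}

\section{The Carath\'eodory theorem}\label{cara}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Assume (\ref{expansion}) and put $e(\mu)=\ph(\mu)-\omega-\eta\cdot(\mu-\tau)$. Let $\la\in\Gamma_c$ and $s=\frac12(1-\|\la\|)$. If $\|\mu-\la\|\le s$, then
\[
1-\|\mu\|\ge s\quad\mbox{and}\quad\|\mu-\tau\|\le(2c+1)s,
\]
so that $\mu\in\Gamma_{2c+1}$. For any unit vector $v$, Cauchy's estimate for $z\mapsto e(\la+zv)$ on $|z|\le s$ gives
\[
|(\nabla\ph(\la)-\eta)\cdot v|\ \le\ \max_{\|\mu-\la\|\le s}\frac{|e(\mu)|}{s}
\ \le\ (2c+1)\max_{\|\mu-\la\|\le s}\frac{|e(\mu)|}{\|\mu-\tau\|}.
\]
As $\la\to\tau$ in $\Gamma_c$ we have $s\to0$, so the points $\mu$ tend uniformly to $\tau$ within $\Gamma_{2c+1}$. By (\ref{expansion}) the right hand side tends to $0$.

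\smallskip
(2) Suppose that $\nabla\ph(\la)\to\eta$ as $\la\nt\tau$. The function $r\mapsto\ph(r\tau)$ has a bounded derivative on $[0,1)$, and hence a limit $\omega$ as $r\to1-$. By Lemma~\ref{radial}, $|\omega|=1$.

Fix $c\ge1$ and $\ep>0$. Choose an open ball $U$ centered at $\tau$ such that $|(\nabla\ph(\mu)-\eta)\cdot v|\le\ep\|v\|$ for all $\mu\in\Gamma_c\cap U$ and $v\in\C^d$. The set $\Gamma_c\cap U$ is convex and contains $r\tau$ for $r$ near $1$. For $\la\in\Gamma_c\cap U$, integration along the segment from $r\tau$ to $\la$ therefore gives
\[
|\ph(\la)-\ph(r\tau)-\eta\cdot(\la-r\tau)|\le\ep\|\la-r\tau\|.
\]
Letting $r\to1-$ we obtain $|\ph(\la)-\omega-\eta\cdot(\la-\tau)|\le\ep\|\la-\tau\|$ on $\Gamma_c\cap U$. This proves (\ref{expansion}).
\end{proof}

\section{Directional derivatives at $B$-points}\label{directional}

We now prove Theorem~\ref{slope}, beginning with the radial direction.

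\begin{lemma}\label{radialderiv}
If $\tau$ is a $B$-point for $\ph\in\Schur_d$, then $\omega=\lim_{r\to1-}\ph(r\tau)$ exists, $|\omega|=1$, and
\[
q(r)\df\frac{1-\overline\omega\ph(r\tau)}{1-r}\to\al\quad\mbox{as }r\to1-.
\]
\end{lemma}

\begin{proof}
By the Schwarz-Pick lemma and Lemma~\ref{radial},
\[
\left|\frac{\mathrm d}{\mathrm dr}\ph(r\tau)\right|\le\frac{1-|\ph(r\tau)|^2}{1-r^2}\to\al.
\]
So $\omega$ exists, and it is unimodular by Lemma~\ref{radial}. Integration over $[r,1)$ gives $\limsup|q(r)|\le\al$. On the other hand, $\re q(r)\ge(1-|\ph(r\tau)|)/(1-r)$, which tends to $\al$. The two estimates force $q(r)\to\al$.
\end{proof}

Fix a $B$-point $\tau$ for $\ph$ and let $\omega=\ph(\tau)$. For $t>0$ define
\[
F_t(\de)=\frac{1-\overline\omega\ph(\tau-t\de)}{t}\quad\mbox{on}\quad\{\de\in\C^d:\tau-t\de\in\D^d\}.
\]
As $t$ decreases to $0$ these convex open sets increase to $\Htau$. Each $F_t$ is analytic with $\re F_t\ge0$, and $F_t(\tau)\to\al$ by Lemma~\ref{radialderiv}.

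\begin{proposition}\label{limitF}
As $t\to0+$, the functions $F_t$ converge locally uniformly on $\Htau$ to an analytic function $F$.
\end{proposition}

\begin{proof}
The functions $1/(1+F_t)$ are bounded by $1$, have no zeros, and tend to $1/(1+\al)\ne0$ at $\tau$. By the theorems of Montel and Hurwitz, every sequence $t_n\to0+$ has a subsequence along which $F_t$ converges locally uniformly on $\Htau$ to an analytic function. In particular, for each $\de\in\Htau$, $F_t(\de)$ is bounded as $t\to0+$.

It remains to show that all the subsequential limits agree. Let
\[
E=\{\de\in\C^d:\overline{\tau^j}\de^j\in(0,\infty)\mbox{ whenever }|\tau^j|=1\}.
\]
By the identity theorem, applied to one variable at a time, an analytic function on $\Htau$ is determined by its values on $E$. So it suffices to prove that $F_t(\de)$ converges for each $\de\in E$.

For such $\de$ and a small fixed $s>0$, the map $z\mapsto\tau-s(1-z)\de$ sends $\D$ into $\D^d$. Indeed, if $|\tau^j|=1$, its $j$th coordinate is $\tau^j(1-a+az)$ with $a=s\overline{\tau^j}\de^j\in(0,1)$. If $|\tau^j|<1$, that coordinate has modulus at most $|\tau^j|+2s|\de^j|<1$. Thus $f(z)=\ph(\tau-s(1-z)\de)$ belongs to $\Schur_1$, and
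\begin{equation}\label{slice}
\frac{1-\overline\omega f(r)}{1-r}=sF_{s(1-r)}(\de).
\end{equation}
The right hand side is bounded as $r\to1-$. Hence $f(r)\to\omega$ and, since $1-|f|\le|1-\overline\omega f|$, the point $1$ is a $B$-point for $f$. Lemma~\ref{radialderiv}, applied to $f$, shows that (\ref{slice}) converges as $r\to1-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
By Proposition~\ref{limitF} the difference quotients converge locally uniformly to $D_{-\de}\ph(\tau)=-\omega F(\de)$, where $F$ is analytic, $\re F\ge0$ and $F(\tau)=\al$. For $z>0$ we have $F_t(z\de)=zF_{zt}(\de)$, and therefore
\begin{equation}\label{homog}
F(z\de)=zF(\de).
\end{equation}
By analytic continuation, (\ref{homog}) holds on the convex open set of all $z\in\C$ such that $z\de\in\Htau$.

Now let $d=2$ and $\tau\in\T^2$. After rotating each coordinate we may take $\tau=(1,1)$. Using the principal square root, define the analytic function
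\[
h(z)=-z^{-1/2}F(z^{-1/2},z^{1/2}),\qquad z\in\C\setminus(-\infty,0].
\]
Then $h(1)=-\al$. If $\de\in\Htau$ and $z=\de^2/\de^1$, then $\de=\de^2z^{-1/2}(z^{-1/2},z^{1/2})$. So (\ref{homog}) gives $F(\de)=-\de^2h(\de^2/\de^1)$, which is (\ref{formh}).

Finally, let $z\neq0$ have argument $\theta\in[0,\pi)$. For $-\frac\pi2<s<\frac\pi2-\theta$ the point $(e^{is},e^{is}z)$ lies in $\Htau$, and so
\[
\re\big(-e^{is}zh(z)\big)\ge0.
\]
Letting $s$ tend to the left and right endpoints, we find respectively that $\im(-zh(z))\ge0$ and $\im h(z)\ge0$. Thus both functions are in the Pick class. For $z>0$ the two inequalities together show that $h(z)$ is real.
\end{proof}

Since the convergence is locally uniform, the directional derivatives control $\ph$ throughout each nontangential region.

\begin{corollary}\label{linear}
If $\tau$ is a $B$-point for $\ph\in\Schur_d$, then
\[
\ph(\la)=\ph(\tau)+D_{\la-\tau}\ph(\tau)+o(\|\la-\tau\|)\quad\mbox{as }\la\nt\tau,
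\]
and in particular $\ph(\la)\to\ph(\tau)$. Moreover, $\tau$ is a $C$-point if and only if $D_{-\de}\ph(\tau)$ agrees with a complex linear function of $\de$ on a nonempty open subset of $\Htau$.
\end{corollary}

\begin{proof}
Write $\la\in\Gamma_c$ as $\tau-t\de$ with $t>0$ and $\|\de\|=1$. If $|\tau^j|=1$, then $\re(\overline{\tau^j}\de^j)\ge(1-\|\la\|)/t\ge1/c$. So $\de$ stays in a compact subset of $\Htau$, and uniformly in such $\de$,
\[
\ph(\la)=\omega-\omega tF_t(\de)=\omega-\omega tF(\de)+o(t).
\]
In view of (\ref{homog}), this proves the first sentence. If $F$ is linear on an open set, then it is linear on $\Htau$, and we obtain (\ref{expansion}). Conversely, (\ref{expansion}) gives $D_{-\de}\ph(\tau)=-\eta\cdot\de$ for $\|\de-\tau\|<\frac13$.
\end{proof}

\section{Concluding remarks}\label{conclud}

The use of Cauchy's estimate in a wider angle, with integration for the converse, is the textbook proof that (C) and (D) are equivalent on the disk; see \cite[Chapter 4]{pom92} or \cite[Chapter VI]{sar94}. Cauchy integrals are also used to bound derivatives in the Julia-Carath\'eodory theorems of W.~Rudin for the ball \cite[Section 8.5]{rud80} and of Abate for the polydisk \cite{ab98}. Those theorems assert limits along special curves. Section~\ref{cara} adapts the textbook argument to the full nontangential regions of the polydisk.

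The proof of the converse in \cite[Section 9]{amy12} integrates along segments too. It obtains an expansion on a single approach set, and then uses the model characterization of $C$-points in \cite[Section 8]{amy12} to reach all the others. The convexity of $\Gamma_c$ makes that step unnecessary.

The statement of Lemma~\ref{radial} is in \cite[Section 4]{amy12}, where it is deduced from Julia's inequality on horospheres and similar arguments are attributed to \cite{jaf93,ab98}. The function $\log Q$ is, up to normalization, the difference of Kobayashi distances in terms of which Abate states Julia's lemma. Its monotonicity is the familiar triangle inequality argument along a geodesic ray. Lemma~\ref{radialderiv} is the radial part of the classical Julia-Carath\'eodory theorem for the function $z\mapsto\ph(z\tau)$.

Rescaling at a boundary point to produce a normal family goes back to Montel. The quotients $F_t$ appear, up to a constant factor, in the paper of McCarthy and J.~E.~Pascoe \cite{mp17}, who take their convergence from \cite{amy12}. The passage from $F$ to $h$ in Section~\ref{directional} is essentially that of \cite[Section 7]{amy12} and \cite[Section 3]{mp17}. For rational functions, G.~Knese \cite{kn15} studies nontangential behavior directly through homogeneous expansions. We are not aware of an earlier proof of Proposition~\ref{limitF} for the whole Schur class when $d\ge3$.

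Models give information that we have not tried to recover, such as the operator formulas for the directional derivative in \cite{aty12,aely}. In exchange, Sections~\ref{julia} and~\ref{cara} use nothing about $\|\cdot\|$ except that it is a norm. Theorem~\ref{main} therefore holds, with the same proof, on the open unit ball of any norm on $\C^d$.

\end{document}
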